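# The isomorphism problem for lattices of Πₙ sentences and for degrees of interpretability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify up to isomorphism the lattices of $\Pi_n$ sentences modulo provability, and the degrees of $\Pi_n$-conservativity, for all consistent c.e. theories containing Peano arithmetic. If $n\ge2$, or if the theory is not $\Sigma_1$-sound, each structure has a single isomorphism type. In the remaining case, two theories give isomorphic structures exactly when they prove the same Boolean combinations of $\Sigma_1$ sentences modulo one true $\Pi_1$ sentence. In particular, PA and ZF have non-isomorphic lattices of $\Pi_1$ sentences and non-isomorphic lattices of degrees of interpretability. We also answer three questions asked by H. Friedman in 1998.

## 1. Introduction

A *theory* is a consistent c.e. first-order theory with a fixed interpretation of PA, through which arithmetical sentences are read. Let $B_T$ be the Lindenbaum algebra of $T$, and let $\Sigma_n/T$ ($n\geq1$) be its sublattice of $\Sigma_n$ sentences. The lattice $\Pi_n/T$ is the dual of $\Sigma_n/T$. We write $\mathcal B(\Sigma_n)$ for the Boolean combinations of $\Sigma_n$ sentences.

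Preorder the sentences of $T$ by putting $\theta$ below $\theta'$ when $T+\theta$ is $\Pi_n$-conservative over $T+\theta'$. Let $D_n(T)$ be the resulting partial order. For essentially reflexive theories such as PA and ZF, the Orey–Hájek characterization identifies $D_1(T)$ with the Lindström–Švejdar lattice of degrees of interpretability [8, 13].

Since Guaspari [3], many existence theorems for partially conservative sentences have been proved, most recently in [4, 5, 6]. Almost all of them hold for every $T$ and $n$. This raises the question whether the underlying structures depend on $T$ and $n$ at all. Friedman [2] asked:

1. Are $\Pi_n/\mathsf{PA}$ and $\Pi_m/\mathsf{PA}$ isomorphic?
2. Does $\Pi_n/\mathsf{PA}$ have a nontrivial automorphism?
3. Is its first-order theory decidable?
4. Is it isomorphic to one of its cones $\{x:x\ge y\}$?

**Previous results.** Pour-El and Kripke [10] proved that all the algebras $B_T$ are computably isomorphic, but their theorem gives no control of the classes $\Sigma_n$. Shavrukov [12] answered question 3 by showing that the first-order theories of $\Sigma_n/T$ and $D_1(\mathsf{PA})$ are not arithmetical. Lindström and Shavrukov [9] decided the $\forall\exists$ theory of $\Sigma_1/\mathsf{PA}$. Andrews and Sorbi [1] proved that every c.e. preorder embeds computably in every nontrivial interval of $\Sigma_n/T$. Shavrukov [11] proved that $B_{\mathsf{PA}}$ and $B_{\mathsf{ZF}}$ are not isomorphic once the provability operator is added.

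The top of $\Sigma_n/T$ is join-irreducible exactly when $n=1$ and $T$ is $\Sigma_1$-sound. As far as I know, this familiar fact was the only known way to tell two of these lattices apart.

**New results.** Call the pair $(T,n)$ *exceptional* if $n=1$ and $T$ is $\Sigma_1$-sound, and *ordinary* otherwise.

**Theorem A (classification).** For theories $T,U$ and $n,m\ge1$, the following are equivalent.

- (a) $\Sigma_n/T\cong\Sigma_m/U$.
- (b) $D_n(T)\cong D_m(U)$.
- (c) Some computable isomorphism $B_T\to B_U$ maps $\Sigma_n/T$ onto $\Sigma_m/U$.
- (d) Either both pairs are ordinary, or both are exceptional and there is a true $\Pi_1$ sentence $\pi$ such that $T+\pi$ and $U+\pi$ prove the same $\mathcal B(\Sigma_1)$ sentences.

**Theorem B (rigidity).** Let $T,U$ be $\Sigma_1$-sound, and let $f:\Sigma_1/T\to\Sigma_1/U$ be any lattice isomorphism. There is a true $\Pi_1$ sentence $\pi$ such that, for all $\Sigma_1$ sentences $\varphi$,
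$$U+\pi\vdash f\varphi\leftrightarrow\varphi\qquad\text{and}\qquad T+\pi\vdash f^{-1}\varphi\leftrightarrow\varphi .$$

No effectiveness is assumed of $f$.

**Corollary C.**

1. $\Pi_n/\mathsf{PA}\cong\Pi_m/\mathsf{PA}$ if and only if $n=m$ or $n,m\ge2$.
2. Every $\Sigma_n/T$ has a nontrivial automorphism.
3. For $\alpha<\beta$ in $\Sigma_n/T$, the interval $[\alpha,\beta]$ is isomorphic to $\Sigma_n/T$ if and only if $(T,n)$ is ordinary or $\beta=1$.
4. Let $T$ be $\Sigma_1$-sound, and let $U$ prove $\Pr_T(\varphi)\to\varphi$ for all $\Sigma_1$ sentences $\varphi$. Then $\Sigma_1/T\not\cong\Sigma_1/U$ and $D_1(T)\not\cong D_1(U)$. This applies to PA and ZF, and it yields infinitely many isomorphism types.

Items 1–3 answer Friedman's questions 1, 2 and 4.

Theorem A also explains the uniformity mentioned above. For $n,m\ge2$ it gives a computable automorphism of $B_{\mathsf{PA}}$ that carries $\Sigma_n$ to $\Sigma_m$. This automorphism permutes the consistent c.e. extensions of PA. So every question about hereditary or simultaneous conservativity within a single level, such as those in [4], has the same answer at all levels $n\ge 2$.

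Section 3 constructs the isomorphisms. Sections 4 and 5 prove Theorem B. Sections 6 and 7 finish the proofs.

## 2. Conventions

We write $\Sigma_n$ sentences as $\exists x\,\delta(x)$ with $\delta\in\Pi_{n-1}$, converting to this form in PA when necessary. Such a sentence *appears by stage $t$* if it has a witness $x<t$. In PA this is a $\Delta_n$ relation between $t$ and the sentence.

For $\Sigma_1$ sentences, $\varphi\prec\psi$ says that at some stage $\varphi$ has appeared and $\psi$ has not. The sentence $\varphi\preceq\psi$ is $\varphi\wedge\neg(\psi\prec\varphi)$. Both are $\Sigma_1$. We use two standard facts.

**(F1)** Every c.e. set of false $\Sigma_1$ sentences has a false upper bound in $\Sigma_1/\mathsf{PA}$, namely "some member of the set is true".

**(F2)** Given a computable map $h$ on $\Sigma_1$ sentences, we can compute a $\Sigma_1$ sentence $\beta$ with $\mathsf{PA}\vdash\beta\leftrightarrow h(\beta)$. Let $\beta$ say "the computation of $h(\beta)$ halts and its output is true".

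## 3. Constructing isomorphisms

We prove (d)⇒(c). The proof combines an enumeration game, of the kind introduced by Lachlan [7], with Rosser's principle that the first offender loses.

### 3.1 The game

Player I owns propositional variables $p_i,r_i$, and player II owns $q_i,s_i$. Informally, the players first switch on some of the $p_i$ and $q_i$, at times of their choosing, and never switch them off. Afterwards they choose the values of $r_0,s_0,r_1,s_1,\dots$ in turn.

A *claim* is a propositional formula together with a player, its owner. Fix a primitive recursive list of claims in which claim $k$ mentions only variables of index at most $k$. The *payoff* $u$ of a valuation is $0$ if all claims are true. If claim $k$ is the first false one, then $u=2^{-k}$ if I owns it, and $u=-2^{-k}$ if II owns it.

Put $[z]_N=z$ if $|z|>2^{-N}$, and $[z]_N=0$ otherwise. This map is nondecreasing, so it commutes with min and max. The truncated payoff $u_N=[u]_N$ depends only on the first $N$ claims, and so only on variables of index below $N$. For sets $a,b$ define
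$$E_N(a,b)=\min_{r_0}\max_{s_0}\cdots\min_{r_{N-1}}\max_{s_{N-1}}u_N ,$$
where $p_i$ is true iff $i\in a$, and $q_i$ is true iff $i\in b$.

**Lemma 1.** Let $E$ be a rational-valued function on pairs of subsets of a finite set. There is a unique function $V$ on these pairs such that:

- (V1) $V(a,b)$ is nondecreasing in $a$ and nonincreasing in $b$;
- (V2) for all $a,b$ there is $b'\supseteq b$ with $V(a,b)=V(a,b')\le E(a,b')$;
- (V3) for all $a,b$ there is $a'\supseteq a$ with $V(a,b)=V(a',b)\ge E(a',b)$.

*Proof.* Define $V$ by downward induction on $|a|+|b|$. Let
$$L=\max_{b'\supsetneq b}V(a,b'),\qquad R=\min_{a'\supsetneq a}V(a',b),$$
with $\max\emptyset=-\infty$ and $\min\emptyset=\infty$. By induction $V(a,b')\le V(a',b')\le V(a',b)$, so $L\le R$. Let $V(a,b)$ be the point of $[L,R]$ nearest to $E(a,b)$. This preserves (V1). If $V(a,b)\le E(a,b)$, then (V2) holds with $b'=b$. Otherwise $V(a,b)=L$, and (V2) follows by induction. (V3) is dual.

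For uniqueness, let $V,V'$ be solutions, and let $(a,b)$ be maximal with $V(a,b)>V'(a,b)$. Take $b'$ from (V2) for $V$. Then $V(a,b')=V(a,b)>V'(a,b)\ge V'(a,b')$. Hence $b'=b$ and $V(a,b)\le E(a,b)$. Dually, (V3) for $V'$ gives $V'(a,b)\ge E(a,b)$, a contradiction. ∎

Identify $N$ with $\{0,\dots,N-1\}$. Let $V_N$ be the function that Lemma 1 assigns to $E_N$ on subsets of $N$. Extend it to arbitrary sets by intersecting them with $N$. For $K\le N$,
$$E_K=[E_N]_K\qquad\text{and}\qquad V_K=[V_N]_K. \tag{1}$$
The second identity holds because both sides satisfy (V1)–(V3) for $E_K$ on subsets of $N$.

These finite combinatorial facts are provable in PA. We may therefore use them in models of PA with $N$ nonstandard.

### 3.2 Interpreting the game

We interpret the variables by sentences of $T$. The variables of I will run through all sentences, and we will play for II.

Let $\varphi_0,\varphi_1,\dots$ be a primitive recursive list of all $\Sigma_n$ sentences, and put $p_i^T=\varphi_i$. Let $r_0^T,r_1^T,\dots$ be a computable list of all sentences of $T$. Within arithmetic, let
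$$a_t=\{i<t:\varphi_i\text{ appears by stage }t\},\qquad a=\bigcup_t a_t .$$
A *strategy* for II is a $\Sigma_n$ definition of finite sets $b_0\subseteq b_1\subseteq\cdots$, which $T$ proves to be total and increasing. Given a strategy, put $b=\bigcup_t b_t$, and let $q_i^T$ be the $\Sigma_n$ sentence "$i\in b$".

Once the $s_i^T$ are defined, each model $M$ of $T$ gives a valuation of the standard variables. Write $u(M)$ for its payoff.

**Lemma 2.** From a strategy we can compute sentences $s_i^T$ such that $u_K(M)\ge E_K(a,b)$ in every model $M$ of $T$, for every standard $K$.

*Proof.* For a bit string $\xi$, let $E_N(a,b;\xi)$ be the minimax value obtained when $\xi$ fixes the initial values of $r_0,s_0,r_1,\dots$. Bits after the first $2N$ are ignored. These values also satisfy (1).

For $\xi$ of odd length, let $A_\xi$ be the arithmetical sentence
$$\exists N\ \ E_N(a,b;\xi1)>E_N(a,b;\xi0).$$
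By (1), a strict inequality between these two values persists as $N$ grows. So the rule "play $1$ iff $A_\xi$" is optimal for all $N$ at once.

Let $s_i^T$ be the disjunction, over all $\xi$ of length $2i+1$, of the sentences "$r_0^T,s_0^T,\dots,r_i^T$ have truth values $\xi$, and $A_\xi$ holds". Along the play given by $M$, the value $E_K(a,b;\xi)$ never decreases. After $2K$ moves it equals $u_K(M)$. ∎

We interpret the variables in $U$ dually. The $q_i^U$ list all $\Sigma_m$ sentences, and the $s_i^U$ list all sentences of $U$. A strategy for I defines $\Sigma_m$ sentences $p_i^U$. The $r_i^U$ are chosen so that $u_K(M')\le E_K(a,b)$ in every model $M'$ of $U$. For a propositional formula $C$, write $C^T$ and $C^U$ for its two interpretations.

It remains to choose the list of claims. Any c.e. set of claims can be uniformly turned into a list of the required form by padding it with tautologies. The strategies given below are computable from an index of the list. By the recursion theorem we may therefore assume that, apart from padding,

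- I claims exactly the formulas $C$ with $T\vdash C^T$;
- II claims exactly the formulas $C$ with $U\vdash C^U$.

Consequently
$$u(M)\le0\ \text{ for }M\models T,\qquad u(M')\ge0\ \text{ for }M'\models U. \tag{2}$$

**Lemma 3.** If the payoff is $0$ in all models of $T$ and of $U$, then (c) holds.

*Proof.* All claims are then provable on both sides, so $T\vdash C^T$ iff $U\vdash C^U$. Both interpretations are onto. Hence $C^T\mapsto C^U$ is a computable isomorphism $B_T\to B_U$. It sends each $p_i^T$ to a $\Sigma_m$ sentence, and its inverse sends each $q_i^U$ to a $\Sigma_n$ sentence. ∎

### 3.3 Ordinary pairs

Put $v_N=V_N(\emptyset,\emptyset)$.

**Lemma 4.** If $(T,n)$ is ordinary, II has a strategy such that $E_K(a,b)\ge v_K$ in every model of $T$, for every standard $K$.

*Proof.* First let $n\ge2$, and work in PA. We choose increasing sets $b_t\subseteq t$ such that
$$E_t(a_t,b_t)\ge v_t\qquad\text{and}\qquad \forall N\ \ V_N(a_t,b_t)\ge v_N. \tag{3}$$
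Start with $b_0=\emptyset$. Given $b_t$, fix $N>t$. By (V1) and (V2) there is $b'\supseteq b_t$ with
$$E_N(a_{t+1},b')\ge V_N(a_{t+1},b')\ge v_N .$$
By (1) and (V1), the set $b'\cap(t+1)$ satisfies the first condition of (3) at stage $t+1$. It also satisfies the second condition for all indices up to $N$. There are only finitely many subsets of $t+1$, so by collection one of them works for every $N$. Let $b_{t+1}$ be the least such set containing $b_t$.

Condition (3) is $\Pi_1$ in $t,a_t,b_t$, so this recursion is $\Delta_n$. In any model, the sets $a_t\cap K$ and $b_t\cap K$ are eventually constant. The conclusion follows from (3) and (1).

Now let $n=1$, and let $T$ prove a false $\Sigma_1$ sentence. Its least witness $c$ is $\Sigma_1$-definable, and it is nonstandard in every model of $T$. Run the same recursion, with all claims from number $c$ onward replaced by tautologies. Then $V_N=V_c$ for $N\ge c$, so the quantifier in (3) is bounded and the recursion is $\Delta_1$ in $T$. The functions $E_K$ and $V_K$ are unchanged for standard $K$. ∎

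If both pairs are ordinary, use Lemma 4 in $T$ and its dual in $U$. For any $M\models T$ and $M'\models U$, Lemma 2 and (2) give
$$0\le u_K(M')\le v_K\le u_K(M)\le0$$
for all standard $K$. So Lemma 3 applies.

### 3.4 Exceptional pairs

Let $n=m=1$, and let $\pi$ be as in (d). Use the same list of $\Sigma_1$ sentences on both sides, so that $p_i^T=q_i^U=\varphi_i$. Write $z_t=\{i<t:\varphi_i\text{ appears by stage }t\}$.

Call stage $t$ *bad* if $\neg\pi$ appears by stage $t$, or if $V_t(z_t,z_t)\ne0$. Stage $0$ is not bad. Let $\sigma$ be the $\Sigma_1$ sentence "there is a bad stage".

Player II uses the following strategy.

- Before the first bad stage $c$, put $b_t=z_t$.
- At stage $c$, put $N=c$ if $\neg\pi$ has not appeared and $V_c(z_c,z_c)>0$. Otherwise put $N=c-1$. Enlarge the current set to $z_N$.
- Then, at each stage $t\ge c$, enlarge the current set in reply to $a_t$, using the least set given by (V2) for $V_N$.

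In both cases $V_N(z_N,z_N)\ge0$. From the position $(z_N,z_N)$ onward, the value $V_N$ never decreases. After each reply we have $E_N\ge V_N$. So in a model $M$ of $T+\sigma$,
$$u_K(M)\ge E_K(a,b)\ge[V_N(z_N,z_N)]_K\ge0\qquad\text{for standard }K\le N. \tag{4}$$
In $U$, player I uses the dual strategy, with the same bad stages.

The sentence $\sigma$ is false. Otherwise $c$ is standard, and $V_c(z_c,z_c)\neq0$ because $\pi$ is true. If this value is positive, then (4) with $K=N=c$ gives $u(M)>0$ in every model of $T$, contradicting (2). If it is negative, the dual argument applies to $U$.

Now let $M\models T$. If $M\models\sigma$, then $N$ is nonstandard, so $u(M)=0$ by (4) and (2).

If $M\models\neg\sigma$, then $M\models\pi$. By (d) and compactness, some $M'\models U$ satisfies the same $\Sigma_1$ sentences as $M$. Neither model has a bad stage. So in both models, $a$ and $b$ have standard part $\{i:M\models\varphi_i\}$. Hence
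$$0\le u_K(M')\le E_K(a,b)\le u_K(M)\le0$$
for all standard $K$, and again $u(M)=0$.

Models of $U$ are treated symmetrically. By Lemma 3, this completes the proof of (d)⇒(c).

## 4. Tools for rigidity

In Sections 4–6, $T$ and $U$ are $\Sigma_1$-sound. An element of $\Sigma_1/T$ is then false exactly when it differs from $1$, so isomorphisms preserve truth and falsity.

A *point* of $T$ is the set of $\Sigma_1$ sentences true in some model of $T$. By compactness, the points are the prime filters of $\Sigma_1/T$. Isomorphisms therefore act on points.

A *split* of $\eta\in\Sigma_1/T$ is a complemented element of $[0,\eta]$. The splits of $\eta$ form a Boolean algebra. They can be effectively enumerated, and complements can be found by proof search.

### 4.1 Conservative sentences

The next lemma is a form of a construction of Guaspari and Lindström ([3, Lemma 2.10], [8, Chapter 5]).

**Lemma 5.** From a sentence $\lambda$ and a c.e. set $J$ of $\Sigma_n$ sentences we can compute a $\Sigma_n$ sentence $\gamma$ such that:

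- (i) $T\vdash\lambda\wedge j\to\gamma$ for all $j\in J$;
- (ii) if $\chi\in\Sigma_n$ and $T\vdash\lambda\to\gamma\vee\chi$, then $T\vdash\lambda\to\bigvee J'\vee\chi$ for some finite $J'\subseteq J$.

*Proof.* Let $J_s$ be the finite part of $J$ enumerated in $s$ steps. Let $\gamma$ say: "for some $s$, a member of $J_s$ is true, and so is every $\chi\in\Sigma_n$ for which $\lambda\to\gamma\vee\chi$ has a $T$-proof with code at most $s$".

If $j\in J_s$, then $T+\lambda+j+\neg\gamma$ proves each of these finitely many $\chi$. It therefore proves $\gamma$, which gives (i). If $p$ codes a proof of $\lambda\to\gamma\vee\chi$, then $T\vdash\gamma\to\bigvee J_p\vee\chi$, which gives (ii). ∎

**Lemma 6.**

- (i) An isomorphism $f:\Sigma_1/T\to\Sigma_1/U$ maps c.e. ideals of splits of $\eta$ to c.e. ideals of splits of $f\eta$.
- (ii) There is a computable map $\lambda\mapsto\lambda^+$ on $\Sigma_1$ sentences, with $\lambda^+\le\lambda$, that has the following properties. If $\lambda$ is true, so is $\lambda^+$. If $\lambda$ is false and lies in a point $y$, then some point $z\subseteq y$ contains $\lambda$ and omits $\lambda^+$.
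- (iii) $D_1(T)$ is isomorphic to the lattice $\mathcal I_T$ of c.e. ideals of $\Sigma_1/T$.

*Proof.* (i) Given such an ideal $J$, apply Lemma 5 with $n=1$ and $\lambda=\eta$. Let $d$ be a split with complement $d'$. If $d\le\gamma$, then $\eta\le\gamma\vee d'$, so $d\in J$. Thus $J$ is the set of splits of $\eta$ below $\gamma$. Its image is the set of splits of $f\eta$ below $f\gamma$, which is c.e.

(ii) Let $J$ be $\{\top\}$ if $\lambda$ is true, and empty otherwise. This set is c.e. uniformly in $\lambda$. Put $\lambda^+=\lambda\wedge\gamma$. If $\lambda$ is true, then $\lambda^+$ is provable, and hence true. If $\lambda$ is false, then $\lambda\le\lambda^+\vee\chi$ implies $\lambda\le\chi$. So the theory $T+\lambda+\neg\lambda^++\{\neg\chi:\chi\in\Sigma_1\setminus y\}$ is consistent, and any model of it gives $z$.

(iii) The map $\theta\mapsto\{\varphi\in\Sigma_1:T+\theta\vdash\neg\varphi\}$ embeds $D_1(T)$ in $\mathcal I_T$. Given $J\in\mathcal I_T$, apply Lemma 5 with $n=2$ and $\lambda=\top$. Taking $\chi=\neg\varphi$ shows that $\neg\gamma$ is mapped to $J$. ∎

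### 4.2 Triggers

The next lemma gives a false sentence $\kappa$ that can come true in any situation in which it has not yet done so.

**Lemma 7.** There are a false $\Sigma_1$ sentence $\kappa$, a computable sequence of $\Sigma_1$ sentences $\kappa_e$, and a computable map $\varphi\mapsto\varphi^\flat$ on $\Sigma_1$ sentences with the following properties.

- (T1) In $\Sigma_1/\mathsf{PA}$, the $\kappa_e$ are pairwise disjoint splits of $\kappa$, each $\kappa\wedge\varphi^\flat$ is a split of $\kappa$, and $\varphi^\flat\le\varphi\le\varphi^\flat\vee\kappa$.
- (T2) For every $e$ and every propositional formula $C$, if $T\vdash\kappa_e\to C(\varphi_1^\flat,\dots,\varphi_r^\flat)$, then $T+\neg\kappa\vdash C(\varphi_1,\dots,\varphi_r)$.

We call these data a *trigger* for $T$.

*Proof.* The following definitions are made simultaneously, by the diagonal lemma. A *request* consists of $e$, $C$, $\vec\varphi$ and a $T$-proof of $\kappa_e\to C(\vec\varphi^{\,\flat})$. It is *active* at stage $t$ if its code is at most $t$, and $C$ is false when each $\varphi_i$ is read as "$\varphi_i$ appears by stage $t$".

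- $\kappa$ says that some request is active at some stage.
- $\kappa_e$ says that $\kappa$ holds, and that the least request active at the first such stage has index $e$.
- $\varphi^\flat$ says that $\varphi$ appears by some stage $t$ such that no request is active before $t$.

If $\kappa$ holds, then $\varphi^\flat$ says that $\varphi$ appears by the first stage with an active request. If $\kappa$ fails, then $\varphi^\flat$ is equivalent to $\varphi$. This gives (T1).

If $\kappa$ were true, then PA would prove $\kappa_e\wedge\neg C(\vec\varphi^{\,\flat})$ for the selected request, and $T$ would be inconsistent. So $\kappa$ is false.

The hypothesis of (T2) provides a standard request. In a model of $T+\neg C(\vec\varphi)$, this request is active at all sufficiently large stages, so the model satisfies $\kappa$. ∎

Let $\zeta\in\Sigma_1/T$. A point $y$ containing $\zeta$ is a *$\zeta$-exit from $x$* if $x$ is the largest point that is contained in $y$ and omits $\zeta$. This notion is invariant under isomorphisms.

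Let $T^\flat$ be the c.e. theory
$$T+\kappa+\{C(\vec\varphi^{\,\flat}):T+\neg\kappa\vdash C(\vec\varphi)\}.$$
For $M\models T^\flat$, put $x_M=\{\varphi\in\Sigma_1:M\models\varphi^\flat\}$ and $y_M=\{\varphi\in\Sigma_1:M\models\varphi\}$.

**Lemma 8.** The set $x_M$ is a point, and $y_M$ is a $\kappa$-exit from $x_M$. Every point that omits $\kappa$ has the form $x_M$.

*Proof.* By the axioms of $T^\flat$ and compactness, $x_M$ is a point omitting $\kappa$. By (T1), $x_M\subseteq y_M$. Let $z\subseteq y_M$ be a point omitting $\kappa$. If $\varphi\in z$, then $\varphi^\flat\in z$ by (T1), and so $\varphi\in x_M$. Thus $z\subseteq x_M$.

If a point $x$ omits $\kappa$, then (T2) and compactness give a model of $T+\kappa_0$ in which $\varphi^\flat$ holds exactly for $\varphi\in x$. This is a model of $T^\flat$. ∎

## 5. Proof of Theorem B

Fix an isomorphism $f:\Sigma_1/T\to\Sigma_1/U$, and let $g=f^{-1}$. We first show that $f$ is computable modulo a false sentence. The key step extracts computable bounds from $f$. It uses the images of only six sentences, which colour the exits.

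**Lemma 9.** There is a false $w\in\Sigma_1/U$ with the following property. Let $\eta\in\Sigma_1/U$ be false, and let $(d_k)$ be a computable sequence of pairwise disjoint splits of $\eta$. Let $(c_j)$ be a computable sequence of splits of $g\eta$ such that each $fc_j$ lies below a finite join of the $d_k$. Then there is a computable function $\ell$ such that
$$fc_j\wedge d_k\le w\qquad\text{whenever }k>\ell(j).$$

*Proof.* Take a trigger $\kappa$ for $T$, and a sentence $\zeta$ representing $f\kappa$. Write $\lambda^{(i)}$ for the $i$-th iterate of the map $\lambda\mapsto\lambda^+$ for $U$. The set
$$\{\alpha\wedge\lambda:\ \alpha\wedge\lambda^{(i)}\le\zeta\text{ in }\Sigma_1/U\text{ for some }i\}$$
is c.e. Its members are false, because $\zeta$ is false and the iterates of a true sentence are true. By (F1), let $w$ be a false upper bound of this set.

Now let $\eta,(d_k),(c_j)$ be given. For a point $x$ of $U$, let $h_k(x)$ be the number of $i\in\{1,\dots,3k\}$ with $d_k^{(i)}\in x$.

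*Step 1: the colouring.* Assuming $\zeta$, we define a colour in $\mathbb Z/6$ within arithmetic. Let $t$ be the first stage by which $\zeta$ appears. Call $d_k^{(i)}$ *seen* if this sentence is computed within $t$ steps and appears by stage $t$. Take the least $k\le t$ such that $d_k$ is seen. The colour is the number of $i\in\{1,\dots,3k\}$ for which $d_k^{(i)}$ is seen, taken mod $6$. If there is no such $k$, the colour is $0$.

This partitions $\zeta$ into six splits $\zeta_0,\dots,\zeta_5$. Since $\zeta$ is false, $t$ is nonstandard in every model. So for standard $k$ and $i$, being seen means $d_k^{(i)}\preceq\zeta$. We claim:
$$\text{if $y$ is a $\zeta$-exit from $x$ and $d_k\in x$, then $y$ has colour $h_k(x)$ or $h_k(x)+1$.}\tag{5}$$

If $\alpha\in x$, then $(\alpha\prec\zeta)\in x\subseteq y$. So $d_k^{(0)},\dots,d_k^{(h_k(x))}$ are all seen. By disjointness, $k$ is the index selected.

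Conversely, suppose that $d_k^{(i+1)}$ is seen. By Lemma 6(ii), some point $z\subseteq y$ contains $d_k^{(i)}$ and omits $d_k^{(i+1)}$. If $\zeta\in z$, then $(\zeta\prec d_k^{(i+1)})\in z\subseteq y$, which is impossible. Hence $z\subseteq x$, and so $i\le h_k(x)$. This proves (5).

*Step 2: certificates.* The colour of a model $M\models T^\flat$ is the index $i$ with $M\models g\zeta_i$. A *certificate* for $c_j$ is a finite list of $\Sigma_1$ sentences $\mu_1,\dots,\mu_\ell$ such that $T^\flat+c_j^\flat$ proves:

> the colour, minus the number of true sentences among $\mu_1^\flat,\dots,\mu_\ell^\flat$, is $0$ or $1$ mod $6$.

Once representatives of the six elements $g\zeta_i$ are fixed, this is a c.e. condition.

Certificates exist. Suppose $fc_j\le d_0\vee\dots\vee d_r$, and list representatives of all $g(d_k^{(i)})$ with $k\le r$ and $1\le i\le3k$. Let $M\models T^\flat+c_j^\flat$. The point $fx_M$ contains exactly one $d_k$, and $k\le r$. The number of listed sentences in $x_M$ is $h_k(fx_M)$. By Lemma 8, $fy_M$ is a $\zeta$-exit from $fx_M$. So (5) shows that the list is a certificate.

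Search for a certificate for $c_j$, and let $\ell(j)$ be the length of the first one found.

*Step 3: certificates are long.* Suppose $fc_j\wedge d_k\not\le w$. By the choice of $w$, some point $x_{3k}$ contains $fc_j\wedge d_k^{(3k)}$ and omits $\zeta$. Lemma 6(ii) gives points
$$x_0\subseteq x_1\subseteq\dots\subseteq x_{3k}\qquad\text{with } d_k\in x_i\text{ and }h_k(x_i)=i .$$
Each $x_i$ contains $\eta$ and omits the complement of the split $fc_j$. So each $x_i$ contains $fc_j$.

Let $m_i$ be the number of entries of the certificate that lie in $gx_i$. By Lemma 8, $gx_i=x_M$ for some $M\models T^\flat+c_j^\flat$. The colour of $M$ is $m_i$ or $m_i+1$ by the certificate, and it is $i$ or $i+1$ by (5). Therefore
$$m_i-i\in\{-1,0,1\}\pmod 6,$$
which forces $m_i\ne m_{i+3}$. The $m_i$ are nondecreasing, so $m_0<m_3<\dots<m_{3k}\le\ell(j)$. Hence $k\le\ell(j)$. ∎

**Lemma 10.** For some false $v\in\Sigma_1/U$, the relation $f\varphi\le\psi\vee v$ is c.e. in the sentences $\varphi,\psi$.

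*Proof.* Apply Lemma 9 to both $f$ and $g$. By taking a join, we obtain a false $w$ such that $w$ works for $f$ and $gw$ works for $g$. Take a trigger for $U+\neg w$, and denote its data by $\eta$, $(\eta_e)$ and $\sharp$. Put $v=\eta\vee w$.

The $\eta_e$ generate a c.e. ideal of splits of $\eta$ in $\Sigma_1/U$. By Lemma 6(i), the image of this ideal under $g$ is c.e. So the image is generated by a computable sequence $(c_j)$ of pairwise disjoint splits of $g\eta$. Applying Lemma 9 in both directions gives a strictly increasing computable function $\ell$ such that
$$fc_j\wedge\eta_e\le w\qquad\text{whenever } e>\ell(j)\text{ or }j>\ell(e).$$

Put $e_0=0$ and $e_{i+1}=\ell(\ell(e_i))+1$. Let $\bar c_i$ be the join of the $c_j$ with $\ell(e_{i-1})<j\le\ell(e_i)$, where the lower bound is omitted for $i=0$. The $\bar c_i$ are pairwise disjoint, and they are computable from $i$. If $c_j$ does not occur in $\bar c_i$, then $fc_j\wedge\eta_{e_i}\le w$. Hence
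$$\eta_{e_i}\le f\bar c_i\vee w,\qquad\text{and so}\qquad \eta_{e_{i'}}\wedge f\bar c_i\le w\ \text{ for }i'\ne i. \tag{6}$$

Let $\psi_0,\psi_1,\dots$ be a computable list of all $\Sigma_1$ sentences. Put $\delta_i=\eta_{e_i}\wedge\neg\psi_i^\sharp$, which is a split of $\eta$ by (T1). Let $J$ be the ideal of splits generated by all $\eta_{e_i}\wedge\psi_i^\sharp$ and all $\eta_e$ with $e\notin\{e_0,e_1,\dots\}$. Then $J$ is c.e., and so is $gJ$ by Lemma 6(i).

Each $\delta_i$ is disjoint from every member of $J$. By (6), we have $\delta_i\le f\bar c_i\vee w$, and $f\bar c_i\le\delta_i\vee\rho\vee w$ for some $\rho\in J$. It follows that
$$f\alpha\wedge\delta_i\le w\iff\alpha\wedge\bar c_i\le\rho\vee gw\ \text{ for some }\rho\in gJ .$$
So the left side is a c.e. relation of $\alpha$ and $i$. It now suffices to prove
$$f\varphi\le\psi_i\vee v\iff\exists\alpha\ \big(\varphi\le\alpha\vee gv\ \text{ and }\ f\alpha\wedge\delta_i\le w\big).$$

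From left to right, take $\alpha=g(\psi_i^\sharp)$ and use (T1). From right to left, let $\chi$ represent $f\alpha$. Since $\chi^\sharp\le\chi$, we have $U+\neg w\vdash\eta_{e_i}\to(\chi^\sharp\to\psi_i^\sharp)$. By (T2), $\chi\le\psi_i\vee v$. Hence $f\varphi\le\psi_i\vee v$. ∎

*Proof of Theorem B.* Lemma 10 remains true when $v$ is enlarged. So choose a false $v$ that works for $f$ and such that $gv$ works for $g$. The theories $T'=T+\neg gv$ and $U'=U+\neg v$ are $\Sigma_1$-sound. The induced isomorphism $\Sigma_1/T'\to\Sigma_1/U'$ has a c.e. graph. It and its inverse are therefore given by computable maps on sentences, which we again call $f$ and $g$. These maps preserve truth and falsity.

Given $\psi$, use (F2) to compute $\beta$ with $\mathsf{PA}\vdash\beta\leftrightarrow(\psi\preceq g\beta)$. Let $\beta'$ be $g\beta\prec\psi$. If $\beta'$ were true, then $g\beta$ would be true and $\beta$ false. So $\beta'$ is false, and hence $g\beta'$ is false. Moreover,
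$$\mathsf{PA}\vdash\psi\to\beta\vee\beta',\qquad \mathsf{PA}\vdash g\beta\to\psi\vee\beta'.$$
Apply $g$ to the first implication and combine the result with the second. This gives $T'\vdash g\psi\to\psi\vee\beta'\vee g\beta'$.

The false sentences $\beta'\vee g\beta'$ are computable from $\psi$. By (F1) and symmetry, there are false $\sigma_0,\sigma_1$ such that, for all $\psi$,
$$T'\vdash g\psi\to\psi\vee\sigma_0,\qquad U'\vdash f\psi\to\psi\vee\sigma_1 .$$
Applying $f$ to the first of these and $g$ to the second gives
$$U'\vdash\psi\to f\psi\vee f\sigma_0,\qquad T'\vdash\psi\to g\psi\vee g\sigma_1 .$$
So $\pi=\neg(v\vee gv\vee\sigma_0\vee\sigma_1\vee f\sigma_0\vee g\sigma_1)$ is as required. ∎

**Corollary 11.** If $\Sigma_1/T\cong\Sigma_1/U$, then $(T,1)$ and $(U,1)$ satisfy (d).

*Proof.* Take $f$ and $\pi$ as in Theorem B. Suppose $T+\pi\vdash\varphi\to\psi$, where $\varphi,\psi\in\Sigma_1$. Then $f\varphi\le f(\psi\vee\neg\pi)$ in $\Sigma_1/U$, so $U+\pi\vdash\varphi\to\psi$. The converse is symmetric. Every $\mathcal B(\Sigma_1)$ sentence is equivalent to a conjunction of such implications. ∎

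## 6. Degrees of interpretability

By Lemma 6(iii), we may work with the lattice $\mathcal I_T$ of c.e. ideals. We show that its order determines the principal ideals above a trigger. Write $(\rho]$ for the principal ideal generated by $\rho$.

Call $I\in\mathcal I_T$ *tame* if, for all $K,J\in\mathcal I_T$, the family
$$\mathcal H(I,K,J)=\{H\in\mathcal I_T:\ \exists A\in\mathcal I_T\ (I\subseteq K\vee A\text{ and }A\cap H\subseteq J)\}$$
has a least upper bound in $\mathcal I_T$. Isomorphisms preserve tameness.

**Lemma 12.** Principal ideals are tame. Conversely, if $I$ is tame and $\kappa$ is a trigger for $T$, then $I\vee(\kappa]$ is principal.

*Proof.* The union of the family $\mathcal H((\rho],K,J)$ is
$$H_\rho=\{\chi:\ \exists\alpha\ (\rho\in K\vee(\alpha]\text{ and }\alpha\wedge\chi\in J)\}.$$
This set is c.e. It is an ideal, because the sentences $\alpha$ with $\rho\in K\vee(\alpha]$ are closed under meets. So $(\rho]$ is tame.

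Now let $I$ be tame and $K=(\kappa]$. Suppose that $I\vee K$ is not principal. Let $\tau_0,\tau_1,\dots$ be a computable enumeration of $I$. Let $W=\bigcup_sW_s$ be a noncomputable c.e. set, with increasing finite approximations $W_s$. Let $J$ be the ideal generated by
$$\{\kappa_e\wedge\tau_s^\flat:\ e\notin W_s\},$$
and let $H$ be the least upper bound of $\mathcal H(I,K,J)$. We show that $\kappa_e\in H$ iff $e\notin W$. Since $H$ is c.e., this is a contradiction.

Suppose $e\notin W$, and let $A$ be generated by all the $\tau_s^\flat$. Then $I\subseteq K\vee A$ by (T1), and $A\cap(\kappa_e]\subseteq J$. So $\kappa_e\in H$.

Suppose $e\in W_r$. Choose $\rho\in I$ with $\rho\not\le\kappa\vee\bigvee_{s<r}\tau_s$. The ideal $H_\rho$ is an upper bound of $\mathcal H(I,K,J)$, so $H\subseteq H_\rho$. If $\kappa_e\in H$, there is therefore an $\alpha$ with $\rho\le\kappa\vee\alpha$ and $\alpha\wedge\kappa_e\in J$. Since the sentences $\kappa_0,\kappa_1,\dots$ are disjoint and $\alpha^\flat\le\alpha$, we get
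$$\kappa_e\wedge\alpha^\flat\le\bigvee_{s<r}\tau_s^\flat .$$
By (T2), $\alpha\le\kappa\vee\bigvee_{s<r}\tau_s$. This contradicts the choice of $\rho$. ∎

**Corollary 13.** If $D_1(T)\cong D_1(U)$, then $(T,1)$ and $(U,1)$ satisfy (d).

*Proof.* Let $F:\mathcal I_T\to\mathcal I_U$ be an isomorphism, and let $\kappa,\kappa'$ be triggers for $T,U$. Put $P=(\kappa]\vee F^{-1}(\kappa']$. By Lemma 12, both $P$ and $FP$ are principal, say $P=(v]$ and $FP=(v']$. Proper ideals consist of false sentences, so $v$ and $v'$ are false.

By Lemma 12 again, $F$ matches the principal ideals above $P$ with the principal ideals above $FP$. Hence $[v,1]\cong[v',1]$, that is,
$$\Sigma_1/(T+\neg v)\cong\Sigma_1/(U+\neg v').$$
Apply Corollary 11 to these two theories, and conjoin $\neg v\wedge\neg v'$ to the resulting $\pi$. ∎

## 7. Completion of the proofs

*Proof of Theorem A.* Section 3 proves (d)⇒(c). Clearly (c) implies both (a) and (b).

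Assume (a) or (b). For an exceptional pair, the top is join-irreducible in $\Sigma_1/T$, and also in $D_1(T)\cong\mathcal I_T$. For an ordinary pair, (d)⇒(c) shows that both structures are isomorphic to those of $(\mathsf{PA},2)$. There, $\mathrm{Con}_{\mathsf{PA}}$ and its negation give two elements strictly below the top whose join is the top. So the two pairs are both ordinary or both exceptional. In the second case, Corollary 11 or Corollary 13 gives (d). ∎

*Proof of Corollary C.* Item 1 is immediate from Theorem A.

For item 3, note that $[\alpha,\beta]\cong\Sigma_n/(T+\neg\alpha+\beta)$. If $(T,n)$ is ordinary, so is the new pair. If $(T,n)$ is exceptional, the new pair is exceptional exactly when $\beta=1$, and then (d) holds with $\pi=\neg\alpha$.

For item 4, suppose (d) holds with the sentence $\pi$. By reflection, $U+\pi$ proves the $\Pi_1$ sentence $\mathrm{Con}_{T+\pi}$. Hence the consistent theory $T+\pi$ proves it too, contradicting Gödel's second theorem. Adding the reflection schema repeatedly to PA gives infinitely many types.

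For item 2, first let $(T,n)$ be ordinary. The lattice $L=\Sigma_n/T$ is isomorphic to $\Sigma_2/\mathsf{PA}$, so it has a complemented element other than $0$ and $1$. By item 3, $L\cong L\times L$, and we can exchange the factors.

Now let $(T,1)$ be exceptional, and put $\tau=\neg\mathrm{Con}_T$. Let $U$ be $T$ with a new propositional constant $R$ and no new axioms. Let $L^*\subseteq B_U$ be the lattice generated by the $\Sigma_1$ sentences together with $\tau\wedge R$ and $\tau\wedge\neg R$. Since $T+\tau$ is consistent, replacing $R$ by $\neg R$ is a nontrivial automorphism of $L^*$. It remains to show that $L^*\cong\Sigma_1/T$.

Run Section 3.4 with $\pi=\neg\tau$ and $\varphi_0=\varphi_1=\tau$, making one change: put $q_0^U=\tau\wedge R$ and $q_1^U=\tau\wedge\neg R$. Thus, in $U$, player I replies to $z_t\setminus\{1\}$ if $R$ holds, and to $z_t\setminus\{0\}$ otherwise. Nothing changes before $\tau$ appears, and $\tau$ has not appeared by the stage $N$ used in the strategy. So the proof goes through unchanged.

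Each $p_i^U$ now has the form $(R\wedge\alpha)\vee(\neg R\wedge\alpha')$, where the $\Sigma_1$ sentences $\alpha,\alpha'$ are equivalent in $\mathsf{PA}+\neg\tau$. This sentence is equivalent to
$$(\alpha\wedge\alpha')\vee(\tau\wedge R\wedge\alpha)\vee(\tau\wedge\neg R\wedge\alpha'),$$
which lies in $L^*$. The $q_i^U$ generate $L^*$. So the isomorphism $C^T\mapsto C^U$ maps $\Sigma_1/T$ onto $L^*$. ∎

**Provability algebras.** By the Friedman–Goldfarb–Harrington theorem (see [14]), the range of the provability operator on $B_T$ is the interval $[\neg\mathrm{Con}_T,1]$ of $\Sigma_1/T$. This interval is isomorphic to $\Sigma_1/(T+\mathrm{Con}_T)$. So condition (d) is necessary for two $\Sigma_1$-sound theories to have isomorphic provability algebras. This contains Shavrukov's theorem [11] on PA and ZF.

The methods of this paper do not decide whether $\Pi_1/\mathsf{PA}$ and $\Pi_1/\mathsf{ZF}$ are elementarily equivalent.
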